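\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oLambda}{\overline{\Lambda}}
\newcommand{\olambda}{\overline{\lambda}}
\newcommand{\opa}{\overline{\mathrm{pa}}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\lr}{\mathrm{lr}}
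\newcommand{\elr}{\mathrm{elr}}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Latent-Subgraph Criterion\\ for Linear Causal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The latent-subgraph criterion of Sturma and Drton certifies that causal effects in a linear structural equation model are rational functions of the observed covariances, wherever the latent variables sit in the graph. We give a short, self-contained proof of the criterion for all directed graphs, cyclic or not. We delete the edges leaving one set of observed nodes and take every instrument from the resulting subgraph, which removes the case distinction of the original proof. The resolvent identity then yields both a formula for the instruments and the required rank bound. A substitution of zeros and ones shows that the identifying linear system is invertible. The proof uses neither the trek separation theorem nor an expansion of determinants into path systems.
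\end{abstract}

\section{Introduction}

Before a causal effect can be estimated, one has to know that the distribution of the observed variables determines it. For linear models, this is often certified by a graphical criterion that also delivers a formula for the effect. The half-trek criterion of \citet{foygel2012} does so for models with correlated errors, and \citet{barber2022} treat models whose latent variables are independent factors. \citet{sturma2025} removed all restrictions on the latent variables with their \emph{latent-subgraph criterion}. The purpose of this paper is to give a simpler proof of their main theorem.

The setting is a finite directed graph $G=(V,D)$, possibly with cycles, whose node set $V=\cO\sqcup\cL$ is divided into observed nodes $\cO$ and latent nodes $\cL$. The random vector $X=(X_v)_{v\in V}$ solves
\begin{equation}\label{eq:sem}
X=\Lambda^\top X+\varepsilon ,
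\end{equation}
where the entry $\lambda_{uw}$ of $\Lambda$ vanishes unless $u\to w\in D$, and the errors $\varepsilon_v$ are independent and centered with variances $\phi_v>0$. From the covariance matrix $\Sigma=(\sigma_{uw})$ of $X_\cO$ one wishes to recover the \emph{semi-direct effects}
\begin{equation}\label{eq:semi}
\oLambda=(\olambda_{uw})_{u,w\in\cO}=\Lambda_{\cO,\cO}+\Lambda_{\cO,\cL}(I-\Lambda_{\cL,\cL})^{-1}\Lambda_{\cL,\cO},
\end{equation}
which add to each direct effect the effects mediated only by latent variables.

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,thick,inner sep=0.3mm,minimum size=0.55cm}]
\node (1) at (0,0) {$1$};
\node (2) at (1.4,0) {$2$};
\node (3) at (3,0) {$3$};
\node (4) at (4.4,0) {$4$};
\node (5) at (5.8,0) {$5$};
\node[fill=lightgray] (h) at (3.6,1.3) {$h$};
\node[fill=lightgray] (g) at (2.2,-1) {$g$};
\draw[thick,blue,-latex] (1) -- (2);
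\draw[thick,blue,-latex] (2) -- (g);
\draw[thick,blue,-latex] (4) -- (3);
\draw[thick,blue,-latex] (4) -- (5);
\draw[thick,red,dashed,-latex] (g) -- (3);
\draw[thick,red,dashed,-latex] (h) -- (2);
\draw[thick,red,dashed,-latex] (h) -- (3);
\draw[thick,red,dashed,-latex] (h) -- (4);
\draw[thick,red,dashed,-latex] (h) -- (5);
\end{tikzpicture}
\caption{A graph with a latent confounder $h$ and a latent mediator $g$. Edges with a latent tail are dashed.}
\label{fig:example}
\end{figure}

\begin{example}\label{ex:intro}
In Figure~\ref{fig:example}, the effect $\lambda_{45}$ is confounded by $h$. The variable $X_2$ can serve as a proxy for $h$, but its error reaches $X_3$ through $g$, so $X_3$ cannot be used as an instrument alongside it. The variable $X_3-\olambda_{23}X_2$ does not have this defect. It is the value that $X_3$ would take if the edge $2\to g$ were deleted. We identify $\lambda_{45}$ with it in Example~\ref{ex:lsc}.
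\end{example}

The proof of \citet{sturma2025}, which is the only one we know, identifies a column of $\oLambda$ by solving a linear system. The system has two kinds of rows, and each kind is verified by its own calculation. Two results on trek separation from \citet{sullivant2010} enter this verification. Invertibility is then obtained by rewriting the coefficient matrix in four blocks and applying a theorem on trek separation in subgraphs. That theorem rests on three lemmas: a Cauchy--Binet expansion, a proof that certain path systems are determined by their monomials, and an expansion of minors into path systems.

We keep the plan of solving a linear system, but we choose different rows. Let $E$ be the set of observed nodes that the criterion calls extended latent reachable. All our instruments are variables of a single model, the one in which the edges leaving $E$ are deleted. The proof then needs only two elementary facts. First, deleting the edges that leave $k$ nodes changes $(I-\Lambda)^{-1}$ by an explicit matrix of rank at most $k$. This expresses the instruments in observed variables and also gives the rank bound. Second, the matrix of path sums between the endpoints of disjoint paths becomes the identity when the edges of these paths get weight one and all other edges get weight zero. This gives invertibility. Graphs with cycles need no separate treatment.

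Several ingredients come from earlier work. The form of the linear system, including its vector of nuisance unknowns, is due to \citet{barber2022} and \citet{sturma2025}, who build on \citet{foygel2012}; see \citet{mareis2026} for a reading of half-trek equations in terms of instruments. That subtracting known effects acts like deleting edges is the idea behind the auxiliary variables of \citet{chen2016}. Covariances formed from treks with separately restricted sides appear in \citet{drton2020} and \citet{sturma2025}. Our rank bound is a variant of one direction of the trek separation theorem \citep{sullivant2010}, which was extended to graphs with cycles by \citet{draisma2013} and \citet{spirtes2013}. The substitution of zeros and ones is a standard way to prove the easy half of the correspondence between minors and disjoint paths \citep{lindstrom1973}. Our contribution is the choice of one subgraph for all instruments and the resulting reduction of the theorem to the two facts above. No result of these papers is assumed.

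Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lsc} states the criterion and the theorem. The two facts are proved in Section~\ref{sec:tools}, and Section~\ref{sec:discussion} adds some comments. Appendix~\ref{sec:proof} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

We introduce the covariance matrices of certain subgraphs, express identifiability as membership in a field, and recall treks.

\subsection{Covariance Matrices of Subgraphs}

Let $\Phi$ be the diagonal matrix with entries $\phi_v$. The parameter space $\Theta_G$ consists of the pairs $(\Lambda,\Phi)$ for which $I-\Lambda_{\cL,\cL}$ and $I-\oLambda$ are invertible. The determinant of $I-\Lambda$ is the product of the determinants of these two matrices, so \eqref{eq:sem} has a unique solution on $\Theta_G$. We regard the edge coefficients and the error variances as indeterminates. Ranks and inverses are taken over the field of rational functions $\bK=\bR(\lambda,\phi)$.

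For $A\subseteq V$, let $G^A$ be the graph obtained by \emph{cutting at $A$}, that is, by deleting every edge whose tail lies in $A$. Its coefficient matrix $\Lambda^A$ is $\Lambda$ with the rows indexed by $A$ set to zero. The \emph{latent subgraph} is $G_\lat=G^\cO$. As $\det(I-\Lambda^A)$ has constant term one, we may define
\[
R^A=(I-\Lambda^A)^{-1},\qquad X^A=(R^A)^\top\varepsilon,\qquad
\Sigma^{A,B}=\Cov(X^A,X^B)=(R^A)^\top\Phi R^B .
\]
Formally, $X^A_w$ is a linear form in $\varepsilon$ with coefficients in $\bK$, and $\Cov$ is the $\bK$-bilinear form with Gram matrix $\Phi$. We have $X=X^\emptyset$ and $\Sigma=\Sigma^{\emptyset,\emptyset}_{\cO,\cO}$, where subscripts select rows and columns.

Directed paths may consist of one node and may repeat nodes. The \emph{monomial} of a path is the product of its edge coefficients. The power series $R^A=\sum_{k\geq0}(\Lambda^A)^k$ shows that $R^A_{tw}$ is the sum of the monomials of the directed paths from $t$ to $w$ in $G^A$. In the same way, \eqref{eq:semi} shows that $\olambda_{pw}$ is the sum over the directed paths from $p$ to $w$ that have at least one edge and whose interior nodes are all latent. The nodes $p\in\cO$ for which there is such a path form the set $\opa(w)$ of \emph{semi-direct parents} of $w$. Thus $\olambda_{pw}=0$ for $p\notin\opa(w)$.

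\subsection{Identifiability}

\begin{definition}
The effect $\olambda_{uw}$ is \emph{rationally identifiable} if there are real polynomials $f,g$ such that $\olambda_{uw}=f(\Sigma)/g(\Sigma)$ at all points of $\Theta_G$ outside a proper algebraic subset.
\end{definition}

Let $\bF\subseteq\bK$ be the subfield generated over $\bR$ by the entries of $\Sigma$. Then $\olambda_{uw}$ is rationally identifiable if and only if $\olambda_{uw}\in\bF$. Indeed, rational functions that agree on a nonempty open set are equal in $\bK$. Conversely, an identity $\olambda_{uw}=f(\Sigma)/g(\Sigma)$ in $\bK$ holds at every point of $\Theta_G$ where the nonzero rational function $g(\Sigma)$ does not vanish.

\subsection{Treks}

The following terminology is that of \citet{sullivant2010}. A \emph{trek} from $u$ to $w$ is a pair $(Q_1,Q_2)$ of directed paths that start at a common node, the \emph{top}. The \emph{left part} $Q_1$ ends at $u$ and the \emph{right part} $Q_2$ ends at $w$. Since $\Sigma^{A,B}_{uw}=\sum_{t}R^A_{tu}\phi_tR^B_{tw}$, we have
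\begin{equation}\label{eq:notrek}
\Sigma^{A,B}_{uw}=0\quad\text{unless some trek from $u$ to $w$ has its left part in $G^A$ and its right part in $G^B$.}
\end{equation}
A \emph{system of treks} from $U$ to $W$ is a set of treks whose endpoints match $U$ bijectively with $W$. It has \emph{no sided intersection} if the left parts are pairwise node-disjoint and so are the right parts. A pair of sets $(H_1,H_2)$ \emph{trek separates} $U$ from $W$ if every trek from $U$ to $W$ meets $H_1$ in its left part or $H_2$ in its right part.

\section{Latent-Subgraph Criterion}\label{sec:lsc}

The definitions and the theorem in this section are those of \citet[Section~3]{sturma2025}. A trek is \emph{latent} if both of its parts lie in $G_\lat$. Every node counts as a descendant of itself.

\begin{definition}[Latent reachability]
For $W\subseteq\cO$ and $H,H'\subseteq\cL$, let $\lr_{H,H'}(W)$ be the set of all $u\in\cO$ for which there is a latent trek from a node of $W$ to $u$ whose left part avoids $H$ and whose right part avoids $H'$. The set $\elr_{H,H'}(W)$ of \emph{extended latent reachable} nodes consists of the observed descendants in $G$ of the nodes in $\lr_{H,H'}(W)$.
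\end{definition}

\begin{definition}[Latent-subgraph criterion]\label{def:lsc}
Let $v\in\cO$, $Y,Z\subseteq\cO\setminus\{v\}$ and $H_1,H_2\subseteq\cL$. The tuple $(Y,Z,H_1,H_2)$ satisfies the \emph{latent-subgraph criterion} (LSC) for $v$ if the following hold.
\begin{itemize}
\item[(i)] $Z\cap\opa(v)=\emptyset$, $|Z|=|H_1|+|H_2|$, and $|Y|=|\opa(v)|+|Z|$.
\item[(ii)] $Y$ is disjoint from $Z\cup\{v\}$, and $(H_1,H_2)$ trek separates $Y$ from $Z\cup\{v\}$ in $G_\lat$.
\item[(iii)] Some system of treks in $G$ from $Y$ to $\opa(v)\cup Z$ has no sided intersection, has all its left parts in $G_\lat$, and has in $G_\lat$ all right parts that end in $Z$.
\end{itemize}
\end{definition}

To describe the idea of the proof, put $P=\opa(v)$ and $E=\elr_{H_2,H_1}(Z\cup\{v\})$. Lemma~\ref{lem:cut} below gives
\[
X_v=\sum_{p\in P}\olambda_{pv}X_p+X^\cO_v
\qquad\text{and}\qquad
X^E_y=X_y-\sum_{p\in E}\olambda_{py}X_p .
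\]
We use the variables $X^E_y$, $y\in Y$, as instruments for the first equation. They may be correlated with its error term $X_v^\cO$. However, the criterion forces the vector of these covariances to be a linear combination of the corresponding vectors for $X^\cO_z$, $z\in Z$. If $\psi$ holds the coefficients of this combination, then
\begin{equation}\label{eq:system}
\underbrace{\begin{pmatrix}\Sigma^{E,\emptyset}_{Y,P}&\Sigma^{E,\cO}_{Y,Z}\end{pmatrix}}_{=:M}
\begin{pmatrix}\oLambda_{P,v}\\ \psi\end{pmatrix}
=\Sigma^{E,\emptyset}_{Y,v}.
\end{equation}
The matrix $M$ is square by Condition~(i) and turns out to be invertible by Condition~(iii). Solving the system gives the following result; the full proof is in Appendix~\ref{sec:proof}.

\begin{theorem}[{\citealp[Theorem~3.5]{sturma2025}}]\label{thm:main}
Let $G=(\cO\sqcup\cL,D)$ be any directed graph, and let $(Y,Z,H_1,H_2)$ satisfy the LSC for $v\in\cO$. Assume that $\olambda_{uw}$ is rationally identifiable whenever
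\[
w\in Z\cup\bigl(Y\cap\elr_{H_2,H_1}(Z\cup\{v\})\bigr)\quad\text{and}\quad u\in\opa(w).
\]
Then $\olambda_{pv}$ is rationally identifiable for every $p\in\opa(v)$.
\end{theorem}

\begin{example}\label{ex:lsc}
In Figure~\ref{fig:example}, the tuple $(\{3,4\},\{2\},\emptyset,\{h\})$ satisfies the LSC for $v=5$. The system of treks consists of $3\leftarrow h\to2$ and the one-node trek at $4$. Here $E=\{2,3,5\}$, so cutting at $E$ deletes only the edge $2\to g$. The instruments are $X_3-bX_2$ and $X_4$, where $b=\olambda_{23}=\sigma_{13}/\sigma_{12}$. Both are uncorrelated with $X_1$, so \eqref{eq:system} reduces to
\[
\begin{pmatrix}\sigma_{34}-b\sigma_{24}&\sigma_{23}-b\sigma_{22}\\ \sigma_{44}&\sigma_{24}\end{pmatrix}
\begin{pmatrix}\lambda_{45}\\ \psi\end{pmatrix}
=\begin{pmatrix}\sigma_{35}-b\sigma_{25}\\ \sigma_{45}\end{pmatrix}.
\]
The determinant is $-\lambda_{h2}\lambda_{h3}\phi_h\phi_4\neq0$, and the system identifies $\lambda_{45}$.
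\end{example}

\begin{remark}\label{rem:compare}
In our notation, the rows of \citet{sturma2025} correspond to the instruments $X_y^\cO$ for $y\in Y\cap E$ and $X_y$ for $y\in Y\setminus E$, which belong to two different models. The instrument $X^E_y$ covers both cases, because it removes from $X_y$ only the effects that come from $E$. As a result, the proof needs $\olambda_{py}$ for $y\in Y$ to be identifiable only when $p\in E$, which is less than Theorem~\ref{thm:main} assumes. In Example~\ref{ex:lsc}, for instance, $\lambda_{43}$ is never used. The same kind of saving was made for the half-trek criterion by \citet{chen2015}. For other ways of allowing unidentified parents in latent factor models, see \citet{hochsprung2026}.
\end{remark}

\section{Path Sums in Subgraphs}\label{sec:tools}

This section contains the two facts on which the proof rests. Call $E\subseteq\cO$ \emph{closed} if it contains all observed descendants of its elements. The set $\cO$ is closed, and so is every set $\elr_{H,H'}(W)$.

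\begin{lemma}\label{lem:cut}
\mbox{}
\begin{itemize}
\item[(a)] For $A,H\subseteq V$, the matrix $R^A-R^{A\cup H}$ has rank at most $|H|$.
\item[(b)] If $E\subseteq\cO$ is closed and $w\in\cO$, then $X^E_w=X_w-\sum_{p\in E}\olambda_{pw}X_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Lambda^A-\Lambda^B=(I-\Lambda^B)-(I-\Lambda^A)$, we have the resolvent identity
\[
R^A-R^B=R^A(\Lambda^A-\Lambda^B)R^B .
\]
For $B=A\cup H$, the middle factor has at most $|H|$ nonzero rows, which proves (a). For $A=\emptyset$ and $B=E$, the middle factor retains the rows of $\Lambda$ indexed by $E$, and column $w$ of the identity says that
\[
X_w-X_w^E=\sum_{p\in E}(\Lambda R^E)_{pw}\,X_p .
\]
Here $(\Lambda R^E)_{pw}$ is the sum over the directed paths from $p$ to $w$ that have at least one edge and no interior node in $E$. As $E$ is closed, every observed node on a path from $p$ lies in $E$. So these are exactly the paths whose interior nodes are latent, and their sum is $\olambda_{pw}$.
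\end{proof}

\begin{lemma}\label{lem:paths}
Let $A_1,\dots,A_m\subseteq V$, and let $Q_1,\dots,Q_m$ be pairwise node-disjoint directed paths such that $Q_j$ runs from $t_j$ to $w_j$ in $G^{A_j}$. Then the matrix $\bigl(R^{A_j}_{t_iw_j}\bigr)_{i,j=1}^m$ is invertible.
\end{lemma}

\begin{proof}
After removing cycles, we may assume that no $Q_j$ repeats a node. Give the edges of these paths the coefficient one and all other edges the coefficient zero. At this point every $\Lambda^{A_j}$ is nilpotent, so $R^{A_j}$ is defined there. The entry $R^{A_j}_{t_iw_j}$ counts the paths from $t_i$ to $w_j$ in $G^{A_j}$ that use only edges with coefficient one. There is exactly one such path if $i=j$, namely $Q_j$, and there is none if $i\neq j$. The determinant therefore takes the value one, and so it is a nonzero rational function.
\end{proof}

\section{Discussion}\label{sec:discussion}

The latent-subgraph criterion follows from comparing a model with models in which outgoing edges have been deleted. Cutting at $\cO$ produces the error terms, cutting at $E$ produces the instruments, and cutting further at $H_1$ and $H_2$ makes the two uncorrelated at the cost of a perturbation of rank at most $|H_1|+|H_2|$.

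The proofs of Lemma~\ref{lem:paths} and of Claim~1 below do not depend on the special form of the subgraphs. They apply unchanged when each row and each column has an arbitrary subgraph of its own, and so they also prove the theorem on trek separation in subgraphs \citep[Theorem~6.4]{sturma2025}. They do not address the questions left open in that paper, namely when exactly such determinants vanish and how efficiently Condition~(iii) can be checked.

\appendix

\section{Proof of Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=\opa(v)$ and $E=\elr_{H_2,H_1}(Z\cup\{v\})$, and let $M$ be the square matrix defined in \eqref{eq:system}. We may assume $P\neq\emptyset$.

\medskip\noindent
\textbf{Claim 1.} The matrix $M$ is invertible.

\smallskip\noindent
Number the treks of Condition~(iii) so that the $j$-th runs from $y_j$ to $w_j$ and has top $t_j$. The tops are distinct. Put $A_j=\emptyset$ if $w_j\in P$ and $A_j=\cO$ if $w_j\in Z$. With rows and columns in this order,
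\[
M_{ij}=\sum_{t\in V}R^E_{ty_i}\,\phi_t\,R^{A_j}_{tw_j},
\]
so $\det M$ is a polynomial in $\phi$ with coefficients in $\bR(\lambda)$. Setting $\phi_t=1$ at the tops and $\phi_t=0$ elsewhere turns $M$ into $M_1^\top M_2$, where
\[
M_1=\bigl(R^E_{t_iy_j}\bigr)_{i,j},\qquad M_2=\bigl(R^{A_j}_{t_iw_j}\bigr)_{i,j}.
\]
The left parts are disjoint and lie in $G_\lat\subseteq G^E$. The right parts are disjoint, and the $j$-th lies in $G^{A_j}$. By Lemma~\ref{lem:paths}, both $M_1$ and $M_2$ are invertible. Hence $\det M$ is not the zero polynomial.

\medskip\noindent
\textbf{Claim 2.} The matrix $\Sigma^{E,\cO}_{Y,Z\cup\{v\}}$ has rank at most $|Z|$.

\smallskip\noindent
Put $A=E\cup H_1$ and $B=\cO\cup H_2$. By Lemma~\ref{lem:cut}(a), the difference
\[
\Sigma^{E,\cO}-\Sigma^{A,B}=(R^E-R^A)^\top\Phi R^\cO+(R^A)^\top\Phi\,(R^\cO-R^B)
\]
has rank at most $|H_1|+|H_2|=|Z|$. It thus suffices to show that $\Sigma^{A,B}_{Y,Z\cup\{v\}}=0$.

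If this fails, then by \eqref{eq:notrek} there is a trek $(Q_1,Q_2)$ from $Y$ to $Z\cup\{v\}$ with $Q_1$ in $G^A$ and $Q_2$ in $G^B$. Both paths end at observed nodes, and a path in $G^A$ or $G^B$ cannot leave a node of $A$ or $B$, respectively. So $Q_1$ avoids $H_1$, and $Q_2$ lies in $G_\lat$ and avoids $H_2$. Follow $Q_1$ from the top to its first observed node $u$. This segment lies in $G_\lat$, and together with $Q_2$ it shows that $u\in\lr_{H_2,H_1}(Z\cup\{v\})\subseteq E$. No edge of $G^A$ leaves $u$, so the segment is all of $Q_1$. Then $(Q_1,Q_2)$ is a latent trek that contradicts Condition~(ii). This proves Claim~2.

\medskip
The $|Z|$ columns of $\Sigma^{E,\cO}_{Y,Z}$ are linearly independent by Claim~1. By Claim~2, there is therefore a vector $\psi\in\bK^Z$ with $\Sigma^{E,\cO}_{Y,v}=\Sigma^{E,\cO}_{Y,Z}\,\psi$. Lemma~\ref{lem:cut}(b) for the closed set $\cO$ gives $X_v=\sum_{p\in P}\olambda_{pv}X_p+X^\cO_v$. Taking covariances with $X^E_Y$ yields the system \eqref{eq:system}.

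The entries of $M$ and $\Sigma^{E,\emptyset}_{Y,v}$ are covariances among the variables $X_u$ for $u\in\cO$, $X^E_y$ for $y\in Y$, and $X^\cO_z$ for $z\in Z$. By Lemma~\ref{lem:cut}(b), each of these is a linear combination of observed variables, formed with the coefficients $\olambda_{py}$ for $p\in E$ and $\olambda_{pz}$ for $p\in\cO$. If $y\notin E$, then these $\olambda_{py}$ vanish because $E$ is closed. All remaining coefficients lie in $\bF$ by hypothesis. Hence $M$ and $\Sigma^{E,\emptyset}_{Y,v}$ have entries in $\bF$. So does $M^{-1}\Sigma^{E,\emptyset}_{Y,v}$, which by \eqref{eq:system} contains $\oLambda_{P,v}$ as a subvector.
\end{proof}

\end{document}
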